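\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

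\title{Topological invariance of the initial Newton polynomial of the discriminant in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 32S15; Secondary 32S60, 32S45.\\
Key words and phrases: discriminant, Newton diagram, nearby cycles, perverse sheaf}

\begin{abstract}
Let $(f_1,\dots,f_p)\colon(X,0)\to(\bC^p,0)$ be a holomorphic mapping with a well defined discriminant, for instance a finite mapping or one defining an isolated complete intersection singularity. We prove that the initial Newton polynomial of the discriminant is preserved by every homeomorphism of the source that preserves the $f_i$ up to continuous factors tending to~$1$, and that its Newton diagram depends only on the topology of the divisors $f_i=0$. We also give a sharp version for higher order terms and a formula in terms of a resolution.
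\end{abstract}

\section{Introduction}

Let $y=(y_1,\dots,y_p)$ and let $A=\sum a_\alpha y^\alpha\in\bC\{y\}$ be nonzero. The {\it Newton diagram} of $A$ is the convex hull of $\bigcup_{a_\alpha\ne0}(\alpha+\bR^p_{\ge0})$. The sum of the terms of $A$ lying on its compact faces is the {\it initial Newton polynomial}. For a {\it weight} $w\in\bZ^p_{>0}$ we write $\ord_wA$ and $\ini_wA$ for the weighted order and the weighted initial form. Knowing the diagram amounts to knowing all $\ord_wA$, and knowing the initial Newton polynomial amounts to knowing all $\ini_wA$. We extend $\ord_w$ and $\ini_w$ multiplicatively to meromorphic germs.

Let $(X,0)\subset(\bC^n,0)$ be any reduced analytic germ and let $B_\epsilon$ be the closed ball of radius $\epsilon$. We call a holomorphic mapping $F=(f_1,\dots,f_p)\colon(X,0)\to(\bC^p,0)$ {\it tame} if there is a germ $\chi_F$ of a complex analytically constructible function on $(\bC^p,0)$ such that, for each sufficiently small $\epsilon>0$,
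$$\chi(F^{-1}(y)\cap B_\epsilon)=\chi_F(y)\quad\mbox{for all $y$ in some neighborhood of $0$.}$$
For a constructible function $\beta$ put $\dv\beta=\sum_Z(\beta_{\rm gen}-\beta_Z)Z$. Here $Z$ runs over irreducible hypersurfaces, and $\beta_{\rm gen}$, $\beta_Z$ are the generic values of $\beta$ on the whole space and on $Z$. The {\it discriminant} of a tame mapping $F$ is a meromorphic germ $D$ with divisor $\dv\chi_F$. This is the Euler discriminant in the sense of Esterov \cite{Es}. It includes the classical discriminants, as recalled in Section~\ref{S:Euler}:
\begin{itemize}
\item[(i)] Every finite mapping is tame. If $X$ is normal of dimension $p$, then $D=0$ is the direct image of the Jacobian divisor.
\item[(ii)] A mapping $(\bC^n,0)\to(\bC^p,0)$ defining an isolated complete intersection singularity is tame, and $D^{(-1)^{n-p}}=0$ is the direct image of its critical space.
\end{itemize}
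Neither $X$ nor the fibers of a tame mapping need have isolated singularities.

The Newton diagram of the discriminant was introduced by Teissier \cite{Te}. For a finite mapping $(f,g)\colon(\bC^2,0)\to(\bC^2,0)$ it depends only on the equisingularity type of the pair of curves $f=0$, $g=0$, by results of Michel \cite{Mi} and Gwo\'zdziewicz \cite{Gw}. Gryszka, Gwo\'zdziewicz and Parusi\'nski \cite{GGP} proved that the initial Newton polynomial does not change when $f$ and $g$ are multiplied by holomorphic units with value $1$ at the origin. The case of a smooth curve $f=0$ had been studied in \cite{GGL}. Garc\'{\i}a Barroso and Popescu-Pampu \cite{GP} established both statements for finite mappings from a normal surface singularity to $(\bC^2,0)$. As far as we know, this is the most general invariance theorem for the initial Newton polynomial to date.

Our main result allows any source, any number of functions, and units that are only continuous.

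\begin{Theorem}\label{T:main}
Let $F\colon(X,0)\to(\bC^p,0)$ and $\tilde F\colon(\tilde X,0)\to(\bC^p,0)$ be tame mappings with discriminants $D$ and $\tilde D$. Let $h\colon(X,0)\to(\tilde X,0)$ be a homeomorphism taking $\{f_i=0\}$ onto $\{\tilde f_i=0\}$ for every $i$, and put $u_i=(\tilde f_i\circ h)/f_i$ on $X\setminus\{f_i=0\}$.
\begin{itemize}
\item[{\rm(a)}] If every $u_i(x)$ tends to $1$ as $x\to0$, then $D$ and $\tilde D$ have the same initial Newton polynomial up to a constant factor. That is, there is $c\in\bC^*$ such that $\ini_w\tilde D=c\ini_wD$ for all $w$.
\item[{\rm(b)}] If every $u_i$ has a continuous logarithm, then $D$ and $\tilde D$ have the same Newton diagram. That is, $\ord_w\tilde D=\ord_wD$ for all $w$.
\end{itemize}
\end{Theorem}

For $X=\tilde X=\bC^n$, the assumption in (b) says that $h$ matches the components of the divisors of $f_i$ and $\tilde f_i$ together with their multiplicities and coorientations. No metric condition is imposed on $h$.

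Part (a) is a consequence of the following statement, which treats one weight at a time and also controls terms above the diagram. Put $\|y\|_w=\max_i|y_i|^{1/w_i}$.

\begin{Theorem}\label{T:higher}
Let $F$, $\tilde F$ be tame mappings with discriminants $D$, $\tilde D$ and let $h\colon(X,0)\to(\tilde X,0)$ be any homeomorphism. Fix a weight $w$ and an integer $\delta\ge0$. Suppose that, as $x\to0$,
\begin{equation}\label{E:close}
\tilde f_i(h(x))-f_i(x)=o\bigl(\|F(x)\|_w^{w_i+\delta}\bigr),\qquad i=1,\dots,p.
\end{equation}
Then $\ord_w(\tilde D-\omega D)>\ord_wD+\delta$ for some unit $\omega\in\bC\{y\}$.
\end{Theorem}

Examples at the end of the paper show that $o$ cannot be replaced by $O$, that (b) does not extend to the coefficients, and that coprimality of the $f_i$ is no substitute for tameness in higher dimensions.

The paper is organized as follows. Section~\ref{S:Tubes} recovers a series from its initial forms along thin tubes. Section~\ref{S:Euler} expresses these initial forms, for a discriminant, by Euler characteristics in the source, and computes them on a resolution. The idea of testing the discriminant by Euler characteristics comes from \cite{Gw,GGP,GP}, where Casas-Alvero's formula and its extension to normal surfaces are used. We use instead a weighted form of Verdier's specialization \cite{Ve}. Theorems~\ref{T:higher} and~\ref{T:main}(a) are proved in Section~\ref{S:Key}. Part (b) is harder and occupies Section~\ref{S:Diagram}. Its proof builds on Sabbah's specialization complex \cite{Sa} and on the exactness of the Mellin transformation of Gabber and Loeser \cite{GL}; see also \cite{LMW}. Section~\ref{S:Cor} contains corollaries and examples.

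\section{Initial forms along tubes}\label{S:Tubes}

A {\it tube} is a mapping
$$\Theta(t,s)=\gamma(s)+s^rt,\qquad s^rt=(s^{r_1}t_1,\dots,s^{r_p}t_p),$$
where $\gamma\colon(\bC,0)\to(\bC^p,0)$ is holomorphic, $r\in\bZ^p_{>0}$, $t\in\bC^p$ and $s$ is near $0$. For nonzero $A\in\bC\{y\}$, the lowest nonzero coefficient of $A\circ\Theta$ as a series in $s$ is a polynomial $\ini_\Theta A(t)$. We extend $\ini_\Theta$ multiplicatively to meromorphic germs. If $\Theta=s^wt$, then $\ini_\Theta=\ini_w$.

We recall Puiseux's theorem with parameters. Let $G(t,s)$ be holomorphic, with $G(t,0)\not\equiv0$, and let $Z$ be a component of multiplicity $m$ of $G(t,0)=0$. Near a general point of $Z$ write $t=(t',z)$, where $z$ is a coordinate transverse to $Z$. At such a point the discriminant of the reduced Weierstrass polynomial of $G$ is a power of $s$ times a unit. Hence, for some $q\ge1$,
\begin{equation}\label{E:Puiseux}
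G(t,s^q)=\mbox{unit}\cdot\prod_{j=1}^m\bigl(z-\zeta_j(t',s)\bigr)
\end{equation}
with $\zeta_j$ holomorphic. If $G$ is reduced, the $\zeta_j$ have distinct values for $s\ne0$.

We write $\psi$ for the nearby cycle operator of the function $s$. On constructible functions it is linear, and $\psi1_Z(P)$ is the Euler characteristic of the Milnor fiber of $s|_Z$ at $P$. It commutes with proper direct images; see \cite{Sch}.

\begin{Lemma}\label{L:div}
Let $\beta$ be a constructible germ on $(\bC^p,0)$ and let $\dv\beta=\dv D$. Then the function $\psi(\beta\circ\Theta)$ on $\bC^p$ has generic value $\beta_{\rm gen}$ and divisor $\dv\ini_\Theta D$.
\end{Lemma}

\begin{proof}
By linearity we may assume that $\beta=1_Z$, where $Z$ is an irreducible germ. The case $Z=\bC^p$ is trivial. Otherwise note that $\Theta(\cdot,s)$ is an isomorphism for $s\ne0$. Thus the closure of $\Theta^{-1}(Z)\setminus\{s=0\}$ meets $s=0$ in dimension at most $\dim Z$. This settles the case of codimension at least two.

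If $Z$ has a reduced equation $A=0$, we may take $D=1/A$. Write $A\circ\Theta=s^dG$ with $G(t,0)=\ini_\Theta A$. Then $G$ is reduced. By (\ref{E:Puiseux}), at a general point of a component of multiplicity $m$ of $\ini_\Theta A=0$, the Milnor fiber of $s$ on $G=0$ consists of $m$ disjoint graphs over a polydisc. So $\psi(\beta\circ\Theta)=m$ there, as required.
\end{proof}

A {\it $(w,\delta)$-tube} is a tube $\Theta(t,s)=s^{qw}\bigl(a(s)+s^{qe}t\bigr)$, where $q\ge1$ is an integer, $e\in\{0,\delta\}$, and $a\colon(\bC,0)\to\bC^p$ is holomorphic.

\begin{Lemma}\label{L:recover}
Let $D$, $\tilde D$ be nonzero meromorphic germs such that $\ini_\Theta D$ and $\ini_\Theta\tilde D$ are proportional for every $(w,\delta)$-tube $\Theta$. Then $\ord_w(\tilde D-\omega D)>\ord_wD+\delta$ for some unit $\omega$.
\end{Lemma}

\begin{proof}
After multiplying by a common denominator we may assume that both germs are holomorphic. Multiplying $D$ by a unit preserves the hypothesis. The tube $s^wt$ allows us to assume that $\ini_wD=\ini_w\tilde D=:Q_0$, of weighted degree $d$. Put $G=s^{-d}D(s^wt)$ and $\tilde G=s^{-d}\tilde D(s^wt)$, and suppose that
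$$\tilde G=G+s^kQ(t)+O(s^{k+1}),\qquad 1\le k\le\delta.$$
The polynomial $Q$ is quasi-homogeneous of degree $d+k$. It suffices to show that $Q_0$ divides $Q$, for then replacing $D$ by $(1+Q/Q_0)D$ increases $k$.

Factor $G$ and $\tilde G$ as in (\ref{E:Puiseux}), with a common $q$ and with roots $\zeta_j$, $\tilde\zeta_j$, near a general point of a component $Z$ of $Q_0=0$. Take the tube with $e=\delta$ and $a(s)=(c,\zeta(s))$, where $a(0)\in Z$ is near this point. Up to a constant, $\ini_\Theta D$ is the product of the lowest coefficients of the series
\begin{multline*}
\zeta(s)+s^{q\delta}z-\zeta_j(c+s^{q\delta}t',s)\\
=\zeta(s)-\zeta_j(c,s)+s^{q\delta}(z-\ell_j(t'))+O(s^{q\delta+1}),
\end{multline*}
where the $\ell_j$ are linear. Hence the order of $\ini_\Theta D$ at $t=0$ is the number of $j$ with $\zeta_j(c,s)\equiv\zeta(s)\bmod s^{q\delta+1}$. The same holds for $\tilde D$.

Since $\zeta$ is arbitrary, for every $c$ the two families of roots agree modulo $s^{q\delta+1}$, counting multiplicities. So do the two Weierstrass polynomials. Therefore $\tilde G(t,s^q)\equiv VG(t,s^q)\bmod s^{q\delta+1}$ for some holomorphic $V$, and
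$$(V-1)\,G(t,s^q)\equiv s^{qk}Q\mod s^{qk+1}.$$
As $G(t,0)=Q_0\ne0$, the function $V-1$ is divisible by $s^{qk}$, and $Q/Q_0$ is holomorphic near the chosen point. This holds for every $Z$, so $Q_0$ divides $Q$.
\end{proof}

\section{Euler characteristic formulas}\label{S:Euler}

We first check statements (i) and (ii) of the introduction. In (i), $\chi_F$ counts the points of a fiber. Over a general point of a hypersurface this number drops by the sum of the ramification indices, each diminished by one. In (ii), tameness follows from the existence of good representatives, and the critical space is Cohen--Macaulay of dimension $p-1$; see \cite[Chapters 2 and 4]{Lo}. A general line $\ell$ through a general point $y$ of a component $Z$ of the set of critical values has smooth preimage. The critical space cuts out on $F^{-1}(\ell)$ the Jacobian scheme of the function $F^{-1}(\ell)\to\ell$. So the multiplicity of $Z$ in the direct image is the sum of the Milnor numbers of this function over $y$. That sum is $(-1)^{n-p}((\chi_F)_{\rm gen}-\chi_F(y))$.

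For any $F$ and any tube $\Theta$ put
$$\cX=\{(x,t,s):F(x)=\Theta(t,s)\},\qquad \Psi_\Theta(t)=\psi1_{\cX}(0,t,0).$$
We write $\Psi_w$ when $\Theta=s^wt$. The nearby cycles of a sheaf can be computed by restricting it to the set where $s$ is real and positive, taking the derived direct image, and restricting to $s=0$. Hence $\Psi_\Theta(t)$ is the Euler characteristic of $\varinjlim_{\epsilon\to0}H^*(M_\epsilon,\bC)$, where
\begin{equation}\label{E:M}
M_\epsilon=\{(x,s)\in X\times\bR:\ |x|<\epsilon,\ 0<s<\epsilon,\ |s^{-r}(F(x)-\gamma(s))-t|<\epsilon\}.
\end{equation}

\begin{Proposition}\label{P:Euler}
If $F$ is tame with discriminant $D$, then $\Psi_\Theta$ has generic value $(\chi_F)_{\rm gen}$ and divisor $\dv\ini_\Theta D$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{L:div} it is enough to show that $\Psi_\Theta(t)=\psi(\chi_F\circ\Theta)(t)$ for each fixed $t$. The above description of $\psi$ also applies to subanalytic sheaves and functions, and it commutes with proper direct images.

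The set $\cX_\epsilon=\cX\cap\{|x|\le\epsilon\}$ is proper over the space of $(t,s)$. For small $\epsilon$ its fibers near $(t,0)$ have Euler characteristics $\chi_F\circ\Theta$. Thus $\psi(\chi_F\circ\Theta)(t)$ is the Euler characteristic of $K\cap\cX_\epsilon$ with coefficients in $\psi\bC_{\cX_\epsilon}$, where $K=F^{-1}(0)\times\{(t,0)\}$.

Choose a subanalytic Whitney stratification of $\cX\cap\{s\ge0\}$ in which $\{s=0\}$ and $K$ are unions of strata. For small $\epsilon$ the function $|x|$ is a submersion on the strata of $K$ along $|x|=\epsilon$. By Thom's isotopy lemma, near these points the stratified set is a product with an interval parametrized by $|x|$. Hence $\psi\bC_{\cX_\epsilon}$ and $\psi\bC_{\cX}$ agree on $K\cap\cX_\epsilon$. By constructibility, for small $\epsilon$ the cohomology of $\psi\bC_\cX$ on $K\cap\cX_\epsilon$ is its stalk at $x=0$.
\end{proof}

We now compute $\Psi_w$ on $T=(\bC^*)^p$ in the manner of A'Campo \cite{AC}. Let $U=X\setminus\{f_1\cdots f_p=0\}$, and fix a finite analytic Whitney stratification of $X$ in which $U$ is a union of strata. For each stratum $V\subset U$ choose a proper mapping $\pi\colon Y\to\overline V$, an isomorphism over $V$, such that $Y$ is smooth and $Y\setminus V=\bigcup E_j$ is a simple normal crossing divisor. If $U$ is smooth, one may take $V=U$.

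Let $N_j\in\bZ^p_{\ge0}$ be the vector of the orders of $f_1,\dots,f_p$ along $E_j$. Let $E_J^\circ$ be the set of points lying on $E_j$ exactly for $j\in J$, and write $N_J=(N_j)_{j\in J}$. Near $P\in E_J^\circ$, with $E_j=\{x_j=0\}$, we have
$$F\circ\pi=c\cdot x^N,\qquad x^N=\prod_{j\in J}x_j^{N_j}\in\bC^p,$$
where $c$ is holomorphic with values in $T$. If the vectors $N_J$ are linearly independent and $w\in\sum_{j\in J}\bR_{>0}N_j$, put
$$n_P(t)=\#\{x\in(\bC^*)^J:c(P)x^N=t\}.$$
Otherwise put $n_P(t)=0$.

\begin{Proposition}\label{P:resolution}
For any $F$, any weight $w$ and any $t\in T$,
$$\Psi_w(t)=\sum_V\int_{\pi^{-1}(0)}n_P(t)\,d\chi(P),$$
where the integral is taken with respect to the Euler characteristic.
\end{Proposition}

\begin{proof}
Only points of $U$ contribute to $\Psi_w(t)$, and $1_U=\sum\pi_*1_V$. The function $1_V$ is the Euler characteristic of the derived direct image of $\bC_V$. Since $\psi$ commutes with proper direct images, it remains to show that the analogues of the sets (\ref{E:M}) in $V\times\bR$, centered at $P$, give $n_P(t)$.

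The change of coordinates $t\mapsto t/c(x)$ reduces this to the case $c=1$. Put $a_j=-\log|x_j|$ and $\lambda=-\log s$. We may use a cofinal family of sets, each of which is the product of a polydisc and the two sets
\begin{gather*}
\{(a,\lambda):a_j>C,\ \lambda>C,\ \bigl|Na-\lambda w+\log|t|\bigr|<\epsilon\},\\
\{\theta\in(S^1)^J:|N\theta-\arg t|<\epsilon\},
\end{gather*}
where $Na=\sum a_jN_j$. The first is convex. For small $\epsilon$ the second retracts onto $\{N\theta=\arg t\}$, which has Euler characteristic zero if $N_J$ is dependent. If $N_J$ is independent, the first set is nonempty for all $C$ and $\epsilon$ exactly when $w\in\sum\bR_{>0}N_j$ and $\log|t|\in\sum\bR N_j$. In that case $\{N\theta=\arg t\}$ has $n_P(t)$ elements, and otherwise $n_P(t)=0$.
\end{proof}

\section{Key lemma and the invariance of initial forms}\label{S:Key}

Objects attached to $\tilde F$ carry a tilde.

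\begin{Lemma}[Key Lemma]\label{L:Key}
If (\ref{E:close}) holds, then $\Psi_\Theta=\tilde\Psi_\Theta$ for every $(w,\delta)$-tube $\Theta$.
\end{Lemma}

\begin{proof}
Fix $t$ and consider the sets (\ref{E:M}), where now $r_i=q(w_i+e)\le q(w_i+\delta)$. On $M_\epsilon$ we have $f_i(x)=O(s^{qw_i})$ for all $i$, so $\|F(x)\|_w=O(s^q)$. By (\ref{E:close}),
$$s^{-r_i}\bigl(\tilde f_i(h(x))-f_i(x)\bigr)\to0$$
uniformly on $M_\epsilon$ as $\epsilon\to0$. Consequently each $\tilde M_\epsilon$ contains $(h\times{\rm id})(M_{\epsilon'})$ for some $\epsilon'>0$.

Condition (\ref{E:close}) gives $\|\tilde F\circ h\|_w=(1+o(1))\|F\|_w$, so it also holds with the roles of $F$ and $\tilde F$ exchanged. Thus $h\times{\rm id}$ makes the two families of sets cofinal in each other, and the direct limits of their cohomology are isomorphic.
\end{proof}

\subsection{Proofs of Theorem~\ref{T:higher} and Theorem~\ref{T:main}(a)}

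By Lemma~\ref{L:Key} and Proposition~\ref{P:Euler}, the rational functions $\ini_\Theta D$ and $\ini_\Theta\tilde D$ have the same divisor on $\bC^p$ for every $(w,\delta)$-tube. Hence they are proportional, and Lemma~\ref{L:recover} gives Theorem~\ref{T:higher}.

Under the assumption of (a) we have $\tilde f_i\circ h-f_i=o(|f_i|)$. So (\ref{E:close}) holds with $\delta=0$ for every $w$, and $\ini_w\tilde D=c_w\ini_wD$ with $c_w\in\bC^*$. Clear denominators. The two series then have the same Newton diagram, and $c_w$ is the ratio of their coefficients at any vertex of the face selected by $w$. Any two vertices are joined by a chain of compact edges, so $c_w$ does not depend on $w$.

\section{Invariance of the Newton diagram}\label{S:Diagram}

Under the assumption of Theorem~\ref{T:main}(b), the homeomorphism $h$ need not respect the sets (\ref{E:M}). We shall recover the required part of their cohomology by algebraic operations on a sheaf that $h$ does respect.

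\subsection{Perverse sheaves}

In this section all direct images are derived, tensor products are over $\bC$, and $X$ is a sufficiently small representative. We use bounded constructible complexes of modules over $\bC$ or over a ring of Laurent polynomials. Complexes on $U$ or on $Z\times(\bC^*)^l$ are restrictions of constructible complexes on $X$ or on $Z\times(\bP^1)^l$. Perversity is defined by the usual vanishing conditions on stalks and costalks, and it is preserved by tensoring with a local system. We need the following facts; see \cite[Section 10.3]{KS} and \cite[Chapter 6]{Sch}.
\begin{itemize}
\item If $j$ is the inclusion of the complement of the zero set of a holomorphic function, then $j_!$ and $j_*$ preserve perverse sheaves. So does $\psi[-1]$.
\item (Artin vanishing.) If $\kappa$ is the projection of $Z\times\bC$ or $Z\times\bC^*$ to $Z$, then $\kappa_*$ is right t-exact and $\kappa_!$ is left t-exact.
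\end{itemize}
A morphism of perverse sheaves is injective exactly when its cone is perverse.

\begin{Lemma}\label{L:homeo}
Let $h\colon X\to\tilde X$ be a homeomorphism of complex spaces. An isomorphism $\cF\cong h^*\tilde\cF$ between constructible complexes extends to their perverse truncations. Hence $h$ identifies their perverse cohomology sheaves. It also identifies the kernels and cokernels of corresponding morphisms of perverse sheaves.
\end{Lemma}

\begin{proof}
Identify the two spaces by $h$. It suffices to show that $\Hom(\cF,\cG)=0$ whenever $\cF$ has perverse degrees $\le0$ for one complex structure and $\cG$ has perverse degrees $\ge1$ for the other. Indeed, the two truncation triangles then map uniquely to each other, and kernels and cokernels are obtained by truncating cones.

By d\'evissage we may assume that $\cF=\iota_!\cL[k]$ and $\cG=\iota'_*\cL'[k']$. Here $\cL$, $\cL'$ are local systems on strata $S$, $S'$ for the respective structures, of complex dimensions $d$, $d'$, with $k\ge d$ and $k'<d'$. If $i\colon S\cap S'\to S'$ is the inclusion, then
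$$\Hom(\cF,\cG)=\Hom_{S\cap S'}(\cL,i^!\cL'[k'-k]).$$
Open subsets of $S\cap S'$ are locally closed in $S$, so their compactly supported cohomology vanishes above degree $2d$. By Poincar\'e duality on $S'$, the complex $i^!\cL'$ lies in degrees $\ge\max(0,2d'-2d)$. Since $k'-k<d'-d$, the group is zero.
\end{proof}

Let $\kappa\colon Z\times\bC^*\to Z$ be the projection. For a complex $\cF$ on $Z\times\bC^*$, let $\partial_0\cF$ and $\partial_\infty\cF$ be the restrictions to $Z\times\{0\}$ and $Z\times\{\infty\}$ of its direct image on $Z\times\bP^1$. Let $\kappa_0\cF$ be obtained by extending $\cF$ by direct image at $0$ and by zero at $\infty$, and then projecting to $Z$. There are distinguished triangles
\begin{equation}\label{E:triangles}
\begin{gathered}
\kappa_!\cF\to\kappa_*\cF\to\partial_0\cF\oplus\partial_\infty\cF,\\
\kappa_!\cF\to\kappa_0\cF\to\partial_0\cF,\qquad
\kappa_0\cF\to\kappa_*\cF\to\partial_\infty\cF.
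\end{gathered}
\end{equation}
Let $L$ be the local system on $\bC^*$ with stalk $\bC[z^{\pm1}]$ and monodromy $z$. The next lemma is a relative form of the exactness theorem of \cite{GL}.

\begin{Lemma}\label{L:Mellin}
If $\cF$ is perverse, then so are $\kappa_0\cF$, $\partial_0(\cF\otimes L)$, $\partial_\infty(\cF\otimes L)$ and $\kappa_*(\cF\otimes L)$.
\end{Lemma}

\begin{proof}
The complex $\kappa_0\cF$ is both the direct image of a perverse sheaf on $Z\times(\bP^1\setminus\{0\})$ and the direct image with proper supports of a perverse sheaf on $Z\times\bC$. It is perverse by Artin vanishing.

Let $\mu$ be the monodromy of the nearby cycles $\psi\cF$ at $0$. Then $\partial_0(\cF\otimes L)[1]$ is the cone of $\mu z-1$ on $\psi\cF\otimes\bC[z^{\pm1}]$. On cohomology this map is injective, with cokernel the cohomology of $\psi\cF$. So $\partial_0(\cF\otimes L)\cong\psi\cF[-1]$ is perverse, and similarly at $\infty$. The last assertion follows from Artin vanishing and the first triangle in (\ref{E:triangles}).
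\end{proof}

\subsection{A chain of quotients}

Let $w$ be a primitive weight. Choose a basis $v_1=w,v_2,\dots,v_p$ of $\bZ^p$, with dual basis $\xi_1,\dots,\xi_p$. Let $R$ be the group algebra of $\bZ^p$ over $\bC$, with monomials $z^v$. Put
$$W_k=\sum_{l\le k}\bR v_l,\qquad R_k=\bC[z^{\pm v_1},\dots,z^{\pm v_k}],\qquad X_k=X\times(\bC^*)^{p-k}.$$
The monomials $\rho_l=F^{\xi_l}$ in $f_1,\dots,f_p$ define embeddings
$$j_k=({\rm id},\rho_{k+1},\dots,\rho_p)\colon U\to X_k.$$
Let $q_k\colon X_k\to X$ be the projection. Denote by $L_l$ the pullback of $L$, with $z=z^{v_l}$, by $\rho_l$ or by the corresponding coordinate on $X_k$. Let $L_{\le k}$ and $L_{>k}$ be the tensor products over the indicated indices. Thus $L_{\le p}$ has stalk $R$, and its monodromy along a loop in $U$ is $z^v$, where $v$ is the vector of the winding numbers of the $f_i$.

For a complex $\cP$ of vector spaces on $U$ and $1\le k\le p$, define $\cC_k$ and $\cM_k$ by
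$$j_{k!}(\cP\otimes L_{\le k})\to j_{k*}(\cP\otimes L_{\le k})\to\cC_k,\qquad \cM_k=q_{k*}(\cC_k\otimes L_{>k}).$$
In other words, $\cC_k$ is the restriction of the middle term to $f_1\cdots f_p=0$. The complex $\cM_p$ is Sabbah's specialization complex \cite{Sa}, and it is plainly topological. We want to pass from $\cM_p$ to $\cM_1$.

For $k\ge2$, let $S_k^\pm\subset R_k$ be the multiplicative set generated by the binomials
$$z^v-\lambda,\qquad \lambda\in\bC^*,\quad v\in W_k\cap\bZ^p_{\ge0},\quad \pm\xi_k(v)>0.$$
We regard $X_{k-1}$ as $X_k\times\bC^*$, so that $j_k=\kappa\circ j_{k-1}$. The following lemma is a variant of Sabbah's description of the support of $\cM_p$.

\begin{Lemma}\label{L:torsion}
The complex $\cC_k$ is annihilated by a nonzero element of $R_k$. If $k\ge2$ and $\cB=j_{k-1*}(\cP\otimes L_{\le k})$, then $\partial_0\cB$ is annihilated by an element of $S_k^+$, and $\partial_\infty\cB$ by an element of $S_k^-$.
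\end{Lemma}

\begin{proof}
These properties are stable under shifts and extensions. So we may assume that $\cP$ is the direct image of a local system $\cL$ on a stratum $V$. Choose $\pi\colon Y\to\overline V$ as in Section~\ref{S:Euler}, and such that all $\rho_l$ extend to holomorphic mappings $Y\to\bP^1$. The open set $Y_k$ where $\rho_{k+1},\dots,\rho_p$ take values in $\bC^*$ is proper over $X_k$. It meets only those $E_j$ with $N_j\in W_k$.

Let $\cG$ be the direct image of $\cL\otimes L_{\le k}$ on $Y_k$. The complexes $\cC_k$, $\partial_0\cB$, $\partial_\infty\cB$ are the direct images of the restrictions of $\cG$ to the unions of the $E_j\cap Y_k$ with $N_j\ne0$, with $\xi_k(N_j)>0$, and with $\xi_k(N_j)<0$, respectively.

The stalk of $\cG$ at a point of $E_J^\circ$ is the cohomology of the group $\bZ^J$ with coefficients in a fiber of $\cL\otimes L_{\le k}$. The $j$-th generator acts as $\mu_j\otimes z^{N_j}$, where $\mu_j$ is the monodromy of $\cL$ around $E_j$, and it acts trivially on cohomology. So the stalk is annihilated by the characteristic polynomial of $\mu_j^{-1}$ evaluated at $z^{N_j}$. Take the product over the relevant $j$. An element annihilating the cohomology sheaves of a bounded complex has a power annihilating the complex.
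\end{proof}

\begin{Lemma}\label{L:chain}
Let $\cP$ be perverse. Then all $\cC_k$ and $\cM_k$ are perverse. For $k\ge2$ there are $b^\pm\in S_k^\pm$ such that
$$\cM_{k-1}\cong\cM_k/(\ker b^++\ker b^-).$$
The same holds if $b^\pm$ are replaced by any of their multiples in $S_k^\pm$.
\end{Lemma}

\begin{proof}
For nonzero $c\in R_k$, the cone of $c$ on $\cP\otimes L_{\le k}$ is the perverse sheaf $\cP\otimes(L_{\le k}/c)$. So $c$ is injective on $j_{k!}(\cP\otimes L_{\le k})$ and on $j_{k*}(\cP\otimes L_{\le k})$. The kernel of the natural morphism between these two sheaves is a perverse cohomology sheaf of $\cC_k$. It is torsion by Lemma~\ref{L:torsion}, hence zero. Thus $\cC_k$ is perverse.

By repeated use of Lemma~\ref{L:Mellin}, $q_{k*}(\,\cdot\otimes L_{>k})$ is an exact $R_k$-linear functor on perverse sheaves. Hence $\cM_k$ is perverse, and it is enough to prove that
\begin{equation}\label{E:quotient}
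\kappa_*\cC\cong\cC_k/(\ker b^++\ker b^-),\qquad\mbox{where }\cC=\cC_{k-1}\otimes L_k.
\end{equation}

Put $\cA=j_{k-1!}(\cP\otimes L_{\le k})$ and let $\cB$ be as in Lemma~\ref{L:torsion}. The sequence $0\to\cA\to\cB\to\cC\to0$ is an exact sequence of perverse sheaves tensored with $L_k$. By Lemma~\ref{L:Mellin} it stays exact under $\kappa_*$, $\kappa_0$, $\partial_0$ and $\partial_\infty$. Moreover $\kappa_!\cA=j_{k!}(\cP\otimes L_{\le k})$ is perverse and $\cC_k=\kappa_*\cB/\kappa_!\cA$. From (\ref{E:triangles}) we get an exact sequence
$$0\to\partial_0\cA\oplus\partial_\infty\cA\to\cC_k\to\kappa_*\cC\to0.$$
We also get a filtration
$$\kappa_!\cA\subset\kappa_0\cA\subset\kappa_0\cB\subset\kappa_*\cB$$
with successive quotients $\partial_0\cA$, $\kappa_0\cC$ and $\partial_\infty\cB$.

Let $b^+\in S_k^+$ annihilate $\partial_0\cB$, and let $b^-\in S_k^-$ annihilate $\partial_\infty\cB$. Then $b^+$ annihilates $\partial_0\cA\subset\partial_0\cB$. We claim that every generator $b=z^v-\lambda$ of $S_k^+$ is injective on the other two quotients.

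The module $R_k/b$ is free of finite rank over $R_{k-1}$. So the cone of $b$ on $\cC$ is locally a finite sum of copies of $\cC_{k-1}$, and it is perverse. Its image under $\kappa_0$ is perverse as well. Hence $b$ is injective on $\kappa_0\cC$.

For nonzero $c\in R_{k-1}$, the cone of $c$ on $\cB$ is a perverse sheaf tensored with $L_k$. By Lemma~\ref{L:Mellin}, $c$ is injective on $\partial_\infty\cB$. Now let $z^{v'}-\lambda'$ be a factor of $b^-$, and put $m=-\xi_k(v')$, $m'=\xi_k(v)$. The ideal $(b,z^{v'}-\lambda')$ contains
$$z^{mv+m'v'}-\lambda^m\lambda'^{m'}\in R_{k-1}.$$
This element is nonzero, because $m,m'>0$ and $v,v'$ are nonzero vectors of $\bZ^p_{\ge0}$. Taking the product over the factors of $b^-$, we find a nonzero $c\in R_{k-1}$ in the ideal $(b,b^-)$. It annihilates the kernel of $b$ on $\partial_\infty\cB$, so this kernel is zero. The claim is proved.

It follows that the kernel of $b^+$ on $\cC_k$ is exactly $\partial_0\cA$. By symmetry the kernel of $b^-$ is $\partial_\infty\cA$. This proves (\ref{E:quotient}).
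\end{proof}

\subsection{The stalk at the origin}

Let $W\subset\bR^p$ be a rational subspace of dimension $m\in\{p-1,p\}$ which contains a weight. Fix a stratification and resolutions as in Section~\ref{S:Euler}. We call a primitive weight $w\in W$ {\it general} if every subspace spanned by some of the $N_j$ that contains $w$ contains $W$. This excludes finitely many proper subspaces of $W$. Take such a $w$, and choose the basis so that $W_m=W$.

For an independent family $N_J$, let $\ind N_J$ be the index of $\sum\bZ N_j$ in its saturation. Put
$$\ell_V=\sum_J\ind N_J\cdot\chi(E_J^\circ\cap\pi^{-1}(0)),\qquad \ell=\sum_V\ell_V,$$
where $J$ runs over the sets such that $N_J$ is a basis of $W$ whose cone contains $w$. By generality, $w$ then lies in the interior of this cone.

Put $\Lambda=\bC$ if $m=p$, and $\Lambda=\bC[z^{\pm v_p}]$ if $m=p-1$. We write $\chi_\Lambda$ for the alternating sum of the ranks over $\Lambda$ of the cohomology of a complex.

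\begin{Lemma}\label{L:stalk}
Let $\cP$ be constructible with respect to the stratification, with stalks of Euler characteristic $\chi_V$ on $V$. Then the stalk $(\cM_1)_0$ has finitely generated cohomology over $\Lambda$, and $\chi_\Lambda((\cM_1)_0)=(-1)^m\sum_V\chi_V\ell_V$.
\end{Lemma}

\begin{proof}
By additivity we may assume that $\cP$ is the direct image of a local system $\cL$ on a stratum $V$. Its Euler characteristic is then $\rk\cL\cdot1_V$. By proper base change $\cM_1=\pi_*\cM^Y$, where $\cM^Y$ is the analogous complex for $F\circ\pi$. We compute its stalk at $P\in E_J^\circ\cap\pi^{-1}(0)$.

An automorphism of $Y\times(\bC^*)^{p-1}$ over a neighborhood of $P$ reduces us to $c=1$. It does not change the local systems, since $c$ has a logarithm. Let $B$ be a small closed polydisc centered at $P$ and let $K\subset(\bC^*)^{p-1}$ be a large closed polyannulus. The cohomology on $B\times K$ of the complex defining $\cM^Y$ is the direct limit of the cohomology of $\cL\otimes L_{\le p}$ on the sets
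$$\{x\in B'\cap V:\ (\rho_2,\dots,\rho_p)(x)\in K',\ |f_1\cdots f_p(x)|<\eta\}.$$
Here $B'$ and $K'$ are open polydiscs and polyannuli shrinking to $B$ and $K$, and $\eta\to0$.

Each of these sets is the product of a polydisc, the torus $(S^1)^J$, and a convex set in the coordinates $a_j=-\log|x_j|$. On it, $Na$ stays at a bounded distance from $\bR w$. For large $K$ the sets are all nonempty exactly when $w\in\sum_{j\in J}\bR_{\ge0}N_j$, and then all inclusions between them are homotopy equivalences. Letting $K$ grow and then $B$ shrink, we find that $\cM^Y_P=0$ if $w$ is outside this cone. Otherwise $\cM^Y_P$ is the Koszul complex of the operators $\mu_j\otimes z^{N_j}-1$, $j\in J$, on a fiber of $\cL\otimes L_{\le p}$.

In the latter case the span of $N_J$ contains $W$. Choose $J_0\subset J$ such that $N_{J_0}$ is a basis of the span, and triangularize the $\mu_j$ simultaneously. The Koszul complex for $J_0$ has cohomology only in degree $|J_0|$. This cohomology is an extension of $\rk\cL$ modules of the form $R/(z^{N_j}-\lambda_j:j\in J_0)$ with $\lambda_j\in\bC^*$. Such a module is free of rank $\ind N_{J_0}$ over $\Lambda$ if the span is $W$. If the span is larger, it is finite dimensional over $\bC$ and has rank zero over $\Lambda$. If $J\ne J_0$, the remaining operators make $\chi_\Lambda$ vanish.

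So $\cM^Y_P$ always has finitely generated cohomology over $\Lambda$. Its Euler characteristic is $(-1)^m\rk\cL\cdot\ind N_J$ for the sets $J$ occurring in $\ell_V$, and zero for all others. Integrating over the compact set $\pi^{-1}(0)$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(b)}

We first show that $\ell=\tilde\ell$ whenever $w\in W$ is general for both mappings. Let $\cP$ be the $i$-th perverse cohomology sheaf of $\bC_U$, and $\tilde\cP$ that of $\bC_{\tilde U}$. By Lemma~\ref{L:homeo}, $\cP\cong h^*\tilde\cP$. Since the functions $u_1,\dots,u_p$ have logarithms, $L_{\le p}\cong h^*\tilde L_{\le p}$. Hence $\cM_p\cong h^*\tilde\cM_p$ as complexes of $R$-modules.

The sets $S_k^\pm$ do not depend on $F$, so in Lemma~\ref{L:chain} we may use the same $b^\pm$ for both mappings. Descending induction and Lemma~\ref{L:homeo} give $\cM_1\cong h^*\tilde\cM_1$. Apply Lemma~\ref{L:stalk} and take the alternating sum over $i$. As the stalks of $\bC_U$ have Euler characteristic $1$, we obtain $\ell=\tilde\ell$.

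\smallskip
Take $W=\bR^p$. By Proposition~\ref{P:resolution}, $\Psi_w$ is constant on $T$ with value $\ell$. By Proposition~\ref{P:Euler}, $\chi_F$ and $\chi_{\tilde F}$ have the same generic value. Apply this also to the restriction of $(f_j)_{j\ne i}$ to $\{f_i=0\}$. This mapping is tame, with function $\chi_F|_{y_i=0}$, and it inherits the assumption of (b). We conclude that
\begin{equation}\label{E:axes}
\mbox{$D$ and $\tilde D$ have the same order along each hyperplane $y_i=0$.}
\end{equation}
For $p=1$ we use here that $\chi_F(0)=\chi_{\tilde F}(0)=1$.

\smallskip
Now take a hyperplane $W=\ker\xi$, where $\xi=\xi_p$. In Proposition~\ref{P:resolution}, the sets $J$ with $|J|=p$ contribute a constant. For $J$ occurring in $\ell_V$ and $P\in E_J^\circ$, the number $n_P(t)$ equals $\ind N_J$ if $\rho_p(P)=t^\xi$, and zero otherwise. No other $J$ contributes. Thus $\Psi_w|_T$ is a function of $\tau=t^\xi$. Since $\chi(\bC^*)=0$, its integral over $\tau\in\bC^*$ is $\ell$. Proposition~\ref{P:Euler} gives
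$$\ini_wD=c\,y^\alpha\prod_{\tau\in\bC^*}(y^\xi-\tau)^{\nu(\tau)},\qquad \sum_\tau\nu(\tau)=-\ell.$$

Extend $\ord_wD$ to a continuous piecewise linear function of $w\in\bR^p_{\ge0}$. For small $v\in\bR^p$ the last formula yields
$$\ord_{w+v}D=\ord_wD+\langle v,\alpha\rangle-\ell\min(0,\xi(v)).$$
As $\ell=\tilde\ell$, the function $\varphi(w)=\ord_wD-\ord_w\tilde D$ is linear near every general weight of every rational hyperplane. But $\varphi$ is linear on the chambers of a finite arrangement of rational hyperplanes, and each wall between two chambers contains a general weight. So $\varphi$ is linear. By (\ref{E:axes}) it vanishes on the standard basis, hence $\varphi=0$. This completes the proof.

\section{Corollaries and examples}\label{S:Cor}

Being finite, or defining an isolated complete intersection singularity, depends only on the ideal $(f_1,\dots,f_p)$. The first statement below therefore needs no assumption on a second mapping. For $\dim X=p=2$ with $X$ normal, it is the main theorem of \cite{GGP} and \cite{GP}.

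\begin{Corollary}
Let $F$ be a finite mapping on any germ $X$, or a mapping on $(\bC^n,0)$ defining an isolated complete intersection singularity.
\begin{itemize}
\item[{\rm(i)}] The ideals $(f_1),\dots,(f_p)$ determine the initial Newton polynomial of the discriminant, up to a constant factor and a rescaling of the variables.
\item[{\rm(ii)}] If $\tilde F=MF$, where $M$ is a holomorphic matrix and $M(0)$ is the identity, then $D$ and $\tilde D$ have the same tangent cone, with multiplicities.
\item[{\rm(iii)}] If $|x|^\theta\le C|F(x)|$ and $\tilde f_i=u_if_i$ with $u_i$ holomorphic and $u_i-1=O(|x|^k)$, then the conclusion of Theorem~\ref{T:higher} holds for all integers $0\le\delta<k\min_iw_i/\theta$.
\end{itemize}
\end{Corollary}

\begin{proof}
For (i), divide the units by their values at $0$, which rescales the target, and apply Theorem~\ref{T:main}(a). For (ii), apply Theorem~\ref{T:higher} with $w=(1,\dots,1)$ and $\delta=0$. In (iii) we have $u_i-1=O(\|F\|_w^{k\min w_i/\theta})$, which gives (\ref{E:close}).
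\end{proof}

\begin{Corollary}
Let $g,\tilde g\in\bC\{y\}$ be reduced. Suppose that a homeomorphism of $(\bC^p,0)$ preserves each coordinate hyperplane with its coorientation and maps $\{g=0\}$ onto $\{\tilde g=0\}$. Then $g$ and $\tilde g$ have the same Newton diagram, and in particular the same multiplicity.
\end{Corollary}

\begin{proof}
The inclusions of the two hypersurfaces have discriminants $1/g$ and $1/\tilde g$. Apply Theorem~\ref{T:main}(b).
\end{proof}

The coordinates here need not be generic. Because they must be preserved, the corollary does not answer Zariski's multiplicity question.

For surfaces our formula gives every root of every edge polynomial with its multiplicity. The set of roots can also be obtained from the description of special members of pencils by Delgado and Maugendre; see \cite[Section 3]{GP}.

\begin{Corollary}
Let $(f,g)$ be a finite mapping on a normal surface germ, and let $w=(k,l)$ with $k,l$ coprime. Take a good resolution of $fg=0$ on which $\rho=g^k/f^l$ has no indeterminacy. Then the multiplicity of $y_2^k-\tau y_1^l$ in $\ini_wD$, for $\tau\in\bC^*$, equals
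$$\sum_Em_E\bigl(d_E-\chi(E^\circ\cap\rho^{-1}(\tau))\bigr).$$
The sum runs over the exceptional components $E$ along which $(f,g)$ has orders $m_E(k,l)$ for some $m_E>0$, and $d_E\ge0$ is the degree of $\rho|_E$.
\end{Corollary}

\begin{proof}
The divisors of zeros and poles of $\rho$ do not meet, so double points do not contribute to Proposition~\ref{P:resolution}. For $P\in E^\circ$ with $E$ as in the statement, $n_P(t)$ equals $m_E$ if $\rho(P)=t_2^k/t_1^l$, and zero otherwise. Now apply Proposition~\ref{P:Euler}.
\end{proof}

We end with the three examples announced in the introduction.

\medskip\noindent
{\bf The order of approximation is sharp.} Let
$$F=(x_1,\,x_1+x_2^2),\qquad \tilde F=(x_1,\,(1+x_1^\delta)(x_1+x_2^2)),\qquad w=(1,1).$$
Then (\ref{E:close}) holds with $O$ in place of $o$. We have $D=y_2-y_1$ and $\tilde D=y_2-y_1-y_1^{\delta+1}$. Restriction to $y_2=y_1$ shows that $\ord_w(\tilde D-\omega D)\le\ord_wD+\delta$ for every $\omega$.

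\medskip\noindent
{\bf The divisors' topology does not determine the coefficients.} Let $F_c=(x_1,\,x_2(x_2-x_1)(x_2-cx_1))$. An isotopy of $\bP^1$ that fixes $0,1,\infty$ and moves $2$ to $3$ lifts to $\bC^2$. So $F_2$ and $F_3$ satisfy the assumption of (b). The discriminant of $F_c$ is $(y_2-\tau_1y_1^3)(y_2-\tau_2y_1^3)$, where $\tau_1,\tau_2$ are the critical values of $z(z-1)(z-c)$. The coefficient of $y_1^3y_2$ vanishes for $c=2$ but not for $c=3$. Thus the initial Newton polynomials differ even after rescaling.

\medskip\noindent
{\bf Coprimality is not enough.} On $\bC^3$ let
$$F=(x_1,\,x_1^2+x_2^2),\qquad\tilde F=(x_1,\,(1+x_3)(x_1^2+x_2^2)).$$
The components are coprime, and $F$ is tame with $D=y_2-y_1^2$. The only critical value of $\tilde F$ is the origin. Hence the theorem of \cite{GGP}, read literally with critical values, fails in three variables. The mapping $\tilde F$ is not tame: near $0$ its fiber in $B_\epsilon$ over $(y_1,\tau y_1^2)$, with $y_1\tau\ne0$, has Euler characteristic $1$ if $|\tau-1|<\epsilon$ and $2$ if $|\tau-1|>\epsilon$.

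\end{document}
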